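# Broad Band Solitons with Carrier Shocks in the Extended Coupled Mode Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary extended nonlinear coupled mode equations (xNLCME) for a Dirac comb refractive index, and their band edge limit (xNLS). Pelinovsky, Simpson and Weinstein asked whether these infinite systems have localized solutions with every harmonic active. We construct such solutions for xNLS, and for xNLCME at every frequency in the gap. They are bounded, exponentially localized weak solutions of finite energy with four shock arcs per period, and they lie in $H^s$ for all $s<1/2$. At the band edge, the xNLCME solitons converge to the xNLS solitons. We also prove that no continuous soliton has such low intensity, and that no nonzero solution satisfies the invertibility hypothesis of the earlier conditional existence theorem.

## 1 Introduction and Overview

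A grating with a Kerr response can trap light at frequencies inside a band gap. The classical theory keeps one forward and one backward carrier wave, and yields explicit gap solitons [1]. Without material dispersion, however, all odd harmonics of the carrier are resonant. Simpson and Weinstein [13] derived the resulting infinite system, xNLCME, and observed numerically that its coherent structures carry shocks.

When the index is a periodic array of Dirac masses, the gap is $\Omega\in(-1,1)$ and stationary states satisfy
$$
\begin{aligned}
A_Z&=\partial_\phi\big[\Omega A+B+\Gamma(\tfrac13A^3+\langle B^2\rangle A)\big],\\
-B_Z&=\partial_\phi\big[\Omega B+A+\Gamma(\tfrac13B^3+\langle A^2\rangle B)\big].
\end{aligned}\tag{1.1}
$$
Here $\Gamma>0$, $\phi\in\mathbb T=\mathbb R/2\pi\mathbb Z$, and $\langle\cdot\rangle$ is the mean over $\mathbb T$. The real fields $A=\sum A_p(Z)e^{ip\phi}$ and $B=\sum B_p(Z)e^{ip\phi}$ contain only odd harmonics. As $\Omega\to1$, the system reduces formally to xNLS,
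$$
U_{\zeta\zeta}+U_{\phi\phi}=\tfrac23\Gamma\,\partial_\phi^2\big[U^3+3\langle U^2\rangle U\big].\tag{1.2}
$$
We write $X^s$ for the real functions in $H^s(\mathbb R\times\mathbb T)$ with only odd harmonics.

Pelinovsky, Simpson and Weinstein [12] proved two existence theorems. The first gives solitons of (1.1) near $\Omega=1$, *provided* that (1.2) has a solution in $X^s$, $s>1$, with invertible linearization. The second concerns a modification of (1.2) in which the coupling between harmonics is artificially weak. They left open whether (1.1) and (1.2) themselves have localized solutions with all modes active, and in which function spaces.

To our knowledge these questions have not been settled since; Kohler and Reichel [9] also note that a proof is missing. Polychromatic solutions have been found for other Maxwell models, with a nonlinearity that is concentrated at a point [9], confined to a waveguide core [11], or retarded in time [10].

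The difficulty is that (1.1) and (1.2) change type: they are elliptic for weak fields and hyperbolic for strong ones. If the nonlocal term is deleted from (1.2), Bialy and Mironov [3] show that every bounded $C^2$ solution is constant. For initial-boundary value problems of the same mixed type, Kim and Koh [8] construct weak solutions with microstructure.

In this paper we treat (1.1) and (1.2) with no truncation and no spectral hypothesis.

- Theorem 1 gives a one-parameter family of localized solutions with all modes active, for xNLS and for xNLCME at **every** $\Omega\in(-1,1)$. They lie in $X^s$ exactly for $s<1/2$.
- Theorem 2 proves the band edge approximation for these solutions, with error $O(\mu^2)$, where $\mu=\sqrt{1-\Omega^2}$.
- Theorem 3 shows that every soliton below an explicit intensity, as ours are, must be discontinuous.
- Theorem 4 shows that the hypothesis of [12, Theorem 1] holds only for $U=0$.

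Our solitons are constant inside two thin lenses and small outside them. The uniform inclusion recalls Eshelby [5], and the lenses close in cusps, like Barenblatt's cracks [2]. The nonlocal term produces an eigenvalue problem that selects the length of the lenses, and the solutions bifurcate from it by the argument of Crandall and Rabinowitz [4].

These are weak solutions, and they are not the sech-like states computed for finite truncations in [12]. Their shocks satisfy the Rankine–Hugoniot conditions. We impose no entropy condition: the two sides of a lens are mirror images, and one should not expect both to be compressive. Whether continuous solitons of high intensity exist is not decided here.

**Outline of the paper:** Section 2 puts both systems in one form and reduces them to a problem on a strip. Section 3 solves that problem and proves Theorems 1 and 2. Section 4 treats continuous solutions, and Section 5 lists the remaining questions.

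## 2 Coupled Mode Equations

By a *solution* we mean a bounded distributional solution that is $\pi$-antiperiodic in $\phi$.

### 2.1 A Common Form of xNLCME and xNLS

Put $\nu=\frac{1-\Omega}{1+\Omega}$, $\kappa=\sqrt{(1-\Omega)/\Gamma}$, $\zeta=\mu Z$, and
$$
A=\kappa(u+\sqrt\nu\,v),\qquad B=\kappa(-u+\sqrt\nu\,v).\tag{2.1}
$$
We seek $u$ even and $v$ odd in each of $\zeta$ and $\phi$. This implies the reversibility $A_p(Z)=\bar A_p(-Z)$, $B_p(Z)=\bar B_p(-Z)$ used in [12]. It also gives $\langle A^2\rangle=\langle B^2\rangle=\kappa^2M$, where $M=\langle u^2+\nu v^2\rangle$.

Adding and subtracting the equations (1.1) yields
$$
u_\zeta=\partial_\phi F,\qquad v_\zeta=\partial_\phi G,\tag{2.2}
$$
with
$$
F=v\big[1+\nu(M+u^2+\tfrac13\nu v^2)\big],\qquad G=u\big[-1+M+\tfrac13u^2+\nu v^2\big].
$$
The gap corresponds to $0<\nu<\infty$. If $(u,v)$ solves (2.2) with $\nu=0$, then $U=u/\sqrt{2\Gamma}$ solves (1.2).

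Since $u_p$ is real and $v_p$ is imaginary, $|A_p|^2=|B_p|^2=\kappa^2(|u_p|^2+\nu|v_p|^2)$. For $\nu=0$ we have $u_p'=ipv_p$. In both cases, therefore, mode $p$ is active exactly when $(u_p,v_p)\not\equiv0$.

### 2.2 Reduction to a Strip

A constant state $(u,v)=(a,0)$ satisfies (2.2) locally, whatever the function $M(\zeta)$ is. Its fluxes are
$$
F=0,\qquad G=aM-d,\qquad\text{where } d=a(1-a^2/3).
$$
We take $a$ near $\sqrt3$ and regard it as a smooth function of the small parameter $d$. We place this state in a lens $|\phi|<h(\zeta)$, and flatten the unknown boundary by a partial hodograph map.

For $L>0$ let
$$
S=\mathbb R\times(0,\tfrac\pi2),\qquad I=(-L,L)\times\{0\},\qquad D=\{(\tau,0):|\tau|\ge L\}.
$$
Given $\ell$ near $1$ and small functions $W(\tau,y)$ and $M(\tau)$, set
$$
\zeta=\ell\tau,\qquad \phi=y+a^{-1}W\cos y,\qquad j=\phi_y,\qquad \sigma=\ell^{-1}\phi_\tau.\tag{2.3}
$$
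Define $u$, $v$ and a vector field $P$ on $S$ by
$$
u=W_y/j,\qquad F(u,v,M)=\ell^{-1}W_\tau-\sigma u,\qquad P=(\ell^{-1}jv,\,-G-\sigma v).
$$
The middle equation determines a small $v$ smoothly, because $F_v$ is close to $1$. These definitions give
$$
u\,d\phi+F\,d\zeta=dW,\qquad v\,d\phi+G\,d\zeta=\ell(P_1\,dy-P_2\,d\tau).\tag{2.4}
$$
The problem to be solved is
$$
\begin{gathered}
\operatorname{div}P=0\ \text{ in }S,\qquad P_2=d-aM\ \text{ on }I,\\
W=0\ \text{ on }D,\qquad W_y=0\ \text{ on }y=\tfrac\pi2,\\
M=\mathcal M:=\frac2\pi\Big[aW(\tau,0)+\int_0^{\pi/2}(u^2+\nu v^2)\,j\,dy\Big].
\end{gathered}\tag{2.5}
$$

**Lemma 1.** *Let $W\in C^1(\bar S)$ and $M\in C(\mathbb R)$ be small and even in $\tau$. Suppose that they solve (2.5) and that $h(\zeta):=W(\zeta/\ell,0)/a\ge0$. Then (2.2) has a solution with the symmetries of Section 2.1. It equals $(a,0)$ for $|\phi|<h$, and is given by the formulas above for $h<\phi<\pi/2$.*

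*Proof.* The map (2.3) is a $C^1$ diffeomorphism of $S$ onto $\{h<\phi<\pi/2\}$. The second form in (2.4) is closed, so it equals $d\Psi$ for some $\Psi\in C^1(\bar S)$. On $y=\pi/2$ we have $u=\sigma=0$, hence $P_2=0$, and we normalize $\Psi=0$ there.

Set $(w,\psi)=(W,\Psi)$ for $h\le\phi\le\pi/2$, and
$$
w=a\phi,\qquad \psi=\Psi(\zeta/\ell,0)\qquad\text{for }0\le\phi<h.
$$
Both functions are continuous across $\phi=h$. Inside the lens, $w_\zeta=0$ and $\psi_\zeta=-P_2=aM-d$. Hence, almost everywhere,
$$
w_\phi=u,\qquad w_\zeta=F,\qquad \psi_\phi=v,\qquad \psi_\zeta=G.\tag{2.6}
$$

Now $w=0$ at $\phi=0$ and $\psi=0$ at $\phi=\pi/2$. Reflect $w$ oddly across $0$ and evenly across $\pi/2$, and reflect $\psi$ with the opposite parities. The extensions are Lipschitz and $\pi$-antiperiodic. They still satisfy (2.6), because $F$ is even in $u$ and odd in $v$, while $G$ has the opposite parities.

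Equality of mixed distributional derivatives gives (2.2). The last line of (2.5) says that $M=\langle u^2+\nu v^2\rangle$. The parities in $\zeta$ follow from the evenness of $W$ and $M$. ∎

## 3 Gap Solitons

### 3.1 Preliminaries

Fix $\gamma\in(0,1)$. On $S$ or on $\mathbb R$, let $\mathcal W^k$ be the space of functions $f$ with $\cosh(\gamma\tau)f\in W^{k,8}$. A subscript $e$ means even in $\tau$. Define
$$
\mathcal V=\{Y\in H^1(S):Y|_D=0\},\qquad
\mathcal R=\{R\in\mathcal W^2_e(S):R|_D=0,\ R_y|_{y=\pi/2}=0\}.
$$
Poincaré's inequality holds on $\mathcal V$, and smooth compactly supported functions vanishing near $D$ are dense in $\mathcal V$. By Morrey's inequality, $\mathcal R\subset C^{1,3/4}(\bar S)$.

Let $r$ be the distance to the nearer of the *tips* $(\pm L,0)$. Let $\eta(r)$ be a smooth cutoff of small support that equals $1$ near $r=0$. For $\lambda>0$, using principal branches, set
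$$
\Theta=\eta\operatorname{Re}(L-|\tau|+iy)^{1/2},\qquad
\Sigma_\lambda=\eta\operatorname{Re}(L-|\tau|+i\lambda y)^{3/2}.
$$
Both functions vanish on $D$ and have zero $y$-derivative on $I$. Near the tips, $\Delta\Theta=0$ and $(\lambda^2\partial_\tau^2+\partial_y^2)\Sigma_\lambda=0$. Moreover $\Sigma_\lambda\in H^2\cap C^{1,1/2}$, whereas $\Theta\in H^1$ and $\Theta_\tau\notin H^1$.

We use the following standard result on mixed boundary conditions [7, Section 4.4]. Suppose that $W\in H^1$ on a half-disc $\{|z|<\rho,\ \operatorname{Im}z>0\}$ and that $\Delta W\in L^8$. Suppose also that $W$ vanishes on the negative radius and has Neumann data in $W^{7/8,8}$ on the positive radius. Then there are constants $k,c$ such that
$$
W-k\operatorname{Re}z^{1/2}-c\operatorname{Re}z^{3/2}\in W^{2,8}\quad\text{near }z=0.\tag{3.1}
$$

**Lemma 2.** *For $W=R+c\Sigma_1+k\Theta$, the map $(R,c,k)\mapsto(\Delta W,W_y|_I)$ is an isomorphism from $\mathcal R\times\mathbb R^2$ onto $\mathcal W^0_e(S)\times W_e^{7/8,8}(I)$.*

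*Proof.* Given data $(f,g)$, the Lax–Milgram theorem gives a unique weak solution $W\in\mathcal V$ with $W_y=0$ on $y=\pi/2$. It is even by uniqueness. It has the form (3.1) near the tips and is locally $W^{2,8}$ elsewhere.

For $\tau>L+1$, expand $W$ in the functions $\sin ny$ with $n$ odd. The Green's functions of $\partial_\tau^2-n^2$ give
$$
\|W(\tau,\cdot)\|_{L^2}\le Ce^{-\tau}+C\int e^{-|\tau-s|}\|f(s,\cdot)\|_{L^2}\,ds.
$$
Since $\gamma<1$, Young's inequality shows that $e^{\gamma\tau}\|W(\tau,\cdot)\|_{L^2}\in L^8(L+1,\infty)$. Summing the local $W^{2,8}$ estimates over cells of unit length gives $R\in\mathcal R$.

The decomposition is unique, because no nontrivial combination of $\Theta$ and $\Sigma_1$ lies in $W^{2,8}$. The map is thus a bounded bijection. ∎

### 3.2 The Linearized Problem

Put $b=6/\pi$. At $\ell=1$, linearizing (2.5) and eliminating $M$ gives
$$
\Delta W=0\ \text{ in }S,\qquad W_y+bW=d\ \text{ on }I.\tag{3.2}
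$$
We look for solutions $W=R+c\Sigma_1$. The function $\Theta$ is excluded because its gradient is unbounded, and this exclusion selects $L$.

Let
$$
\mathcal B(Y,\varphi)=\int_S\nabla Y\cdot\nabla\varphi-b\int_IY\varphi.
$$
Suppose that $W\in H^2(S)$ vanishes on $D$, that $W_y=0$ on $y=\pi/2$, and that $W_y+bW$ is constant on $I$. Then $W_\tau\in\mathcal V$ and
$$
\mathcal B(W_\tau,\varphi)=\int_S(\Delta W)\,\varphi_\tau\qquad\text{for all }\varphi\in\mathcal V.\tag{3.3}
$$
For smooth $\varphi$ vanishing near $D$, this follows from Green's formula for $W$ and $\varphi_\tau$ and an integration by parts in $\tau$. The general case follows by density.

**Lemma 3.** *There is an $L>0$ for which the solutions $(R,c,d)\in\mathcal R\times\mathbb R^2$ of (3.2) form a line. It is spanned by a solution $W_0=R_0+c_0\Sigma_1$, $d=d_0$, such that for some $\delta>0$,*
$$
W_0(\tau,0)\ge\delta(L-|\tau|)^{3/2}\qquad\text{for }|\tau|<L.\tag{3.4}
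$$

*Proof.* **Choice of $L$.** Let $\beta(L)$ be the infimum of $\int_S|\nabla Y|^2/\int_IY^2$ over $Y\in\mathcal V$ that are odd in $\tau$. Rescaling $\tau$ shows that $\beta$ is a concave function of $L^{-2}$, so it is continuous. Test functions independent of $y$ give $\beta\le CL^{-2}$.

For $L<\pi/2$, the inequalities
$$
Y(\tau,0)^2\le\frac2L\int_0^LY^2dy+2L\int_0^LY_y^2dy,\qquad
\int_0^LY^2d\tau\le L^2\int_0^LY_\tau^2d\tau
$$
give $\beta\ge1/(2L)$. We can therefore fix $L$ with $\beta(L)=b$.

The infimum is attained, since the trace on $I$ is compact. Replacing a minimizer on $\{\tau>0\}$ by its absolute value and using the maximum principle, we see that every minimizer has a strict sign there. Hence the minimizers are the multiples of a single function $Y_0$, which we take positive for $\tau>0$.

This function satisfies $\mathcal B(Y_0,\cdot)=0$ on $\mathcal V$. It is smooth away from the tips. By separation of variables, it decays with its derivatives like $e^{-|\tau|}$.

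**Existence.** Put $W_0=\int_\tau^\infty Y_0(s,y)\,ds$. This function is even, harmonic and in $\mathcal V$, and $\partial_yW_0=0$ on $y=\pi/2$. It is smooth away from the tips, because $\partial_\tau W_0=-Y_0$ and $\partial_y^2W_0=\partial_\tau Y_0$ are.

On $I$ we have $\partial_yY_0+bY_0=0$, so $\partial_yW_0+bW_0$ equals a constant $d_0$. The trace of $Y_0$ lies in $H^{1/2}\subset L^8$, so $d_0-bW_0\in W^{1,8}(I)$. Lemma 2 now gives $W_0=R_0+c_0\Sigma_1+k\Theta$, and $k=0$ because $\partial_\tau W_0\in H^1$.

**Positivity.** By Hopf's lemma, $Y_0(\tau,0)>0$ for $0<\tau<L$, and $\partial_yY_0(\tau,0)>0$ for $\tau>L$. Hence, for some $\delta'>0$, we have $Y_0\ge\delta'\Theta$ on a small half-circle about $(L,0)$.

Let $\varphi=(\delta'\Theta-Y_0)_+$ in the half-disc and $\varphi=0$ outside it. Then
$$
\int|\nabla\varphi|^2=-b\int_IY_0\varphi\le0,
$$
so $\varphi=0$. Thus $Y_0(\tau,0)\ge\delta'(L-\tau)^{1/2}$ for $\tau$ just below $L$, and integration gives (3.4).

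**Uniqueness.** If $W=R+c\Sigma_1$ solves (3.2), then $W_\tau$ is odd, and $\mathcal B(W_\tau,\cdot)=0$ by (3.3). So $W_\tau$ is a multiple of $Y_0$. Since $W$ decays, it is a multiple of $W_0$. ∎

### 3.3 The Nonlinear Problem

Fix this value of $L$, and let
$$
\mathcal E=\mathcal R\times\mathbb R\times\mathcal W_e^1(\mathbb R)\times\mathbb R,\qquad
\mathcal Y=\mathcal W^0_e(S)\times W^{7/8,8}_e(I)\times\mathcal W_e^1(\mathbb R).
$$
The nonlinear terms preserve these spaces only if the singular function is matched to the coefficients at the tips. We arrange this as follows.

Write $P=\mathcal P(y,W,\nabla W,M)$. The function $\mathcal P$ is smooth in its arguments and in $(d,\ell,\nu)$. It vanishes when $\nabla W=0$, and its linear part is $(\ell^{-2}W_\tau,W_y)$.

For small $e=(R,c,M,d)\in\mathcal E$, let $K$ be the matrix $\mathcal P_{\nabla W}$ evaluated at
$$
y=0,\qquad W=0,\qquad \nabla W=(0,R_y(L,0)),\qquad M=M(L).
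$$
Since $\mathcal P_1$ is odd and $\mathcal P_2$ is even in $W_\tau$, the matrix $K$ is diagonal. It is close to $\operatorname{diag}(\ell^{-2},1)$. Define
$$
\lambda=\sqrt{K_{11}/K_{22}},\qquad W=R+c\Sigma_\lambda,
$$
$$
\mathcal F(e,\ell,\nu)=\big(\operatorname{div}P,\ (P_2-d+aM)|_I,\ M-\mathcal M\big).
$$
The zeros of $\mathcal F$ solve (2.5), and $\mathcal F(0,\ell,\nu)=0$.

**Lemma 4.** *For $\nu$ in a compact subset of $[0,\infty)$, $\ell$ near $1$ and $e$ small, $\mathcal F$ is a smooth map into $\mathcal Y$. Its derivative in $e$ at $e=0$ does not depend on $\nu$. With $W=R+c\Sigma_{1/\ell}$, this derivative is*
$$
\mathcal L_\ell e=\Big(\ell^{-2}W_{\tau\tau}+W_{yy},\ (W_y+\sqrt3M-d)|_I,\ M-\tfrac{2\sqrt3}\pi W|_{y=0}\Big).
$$

*Proof.* Near a tip, each $\lambda$-derivative of $\Sigma_\lambda$ is homogeneous of degree $3/2$ with a smooth angular part. So $\Sigma_\lambda\in C^{1,1/2}$ and $r^{1/2}\nabla^2\Sigma_\lambda\in L^\infty$ depend smoothly on $\lambda$.

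It follows that $(W,\nabla W,M)$ depends smoothly on $(e,\ell,\nu)$ in the algebra of bounded $C^{1/2}$ functions on $\bar S$. The same is true of any smooth function of these quantities.

Let $Q=P-cK\nabla\Sigma_\lambda$. For $\partial=\partial_\tau$ or $\partial_y$,
$$
\partial Q=\mathcal P_y\,\partial y+\mathcal P_W\,\partial W+\mathcal P_M\,\partial M+\mathcal P_{\nabla W}\nabla\partial R+c\,(\mathcal P_{\nabla W}-K)\nabla\partial\Sigma_\lambda .
$$
Both $\mathcal P$ and $\mathcal P_y$ contain a factor $\nabla W$. Hence $Q$ and the first four terms are sums of products of a bounded coefficient with an element of $\mathcal W^0$.

In the last term, $\mathcal P_{\nabla W}-K$ belongs to $C^{1/2}$ and vanishes at both tips, by the definition of $K$. Division by $r^{1/2}$ is a bounded linear map from such functions into $L^\infty$. The last term is therefore bounded and compactly supported, and depends smoothly on $(e,\ell,\nu)$. Thus $Q$ is a smooth map into $\mathcal W^1(S)$.

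By the choice of $\lambda$, the function $\operatorname{div}(K\nabla\Sigma_\lambda)$ vanishes near the tips. Also $P_2=Q_2$ on $I$. This proves the claim for the first two components of $\mathcal F$.

For the third, $W(\cdot,0)\in\mathcal W^1(\mathbb R)$. The integrand of $\mathcal M$ lies in $\mathcal W^0(S)$. Its $\tau$-derivative is an element of $\mathcal W^0(S)$ plus a bounded multiple of $\nabla^2\Sigma_\lambda$. Since $\int_0^{\pi/2}r^{-1/2}dy$ is bounded in $\tau$, the map $\mathcal M$ is smooth into $\mathcal W^1(\mathbb R)$.

Finally, $\lambda=1/\ell$ and $a=\sqrt3$ at $e=0$, which gives the formula for $\mathcal L_\ell$. ∎

### 3.4 Proof of Result

**Theorem 1.** *Fix $\gamma\in(0,1)$ and $\nu_*>0$. There are $\varepsilon_0,C>0$ such that, for $0<\varepsilon<\varepsilon_0$ and $0\le\nu\le\nu_*$, system (2.2) has a solution with the symmetries of Section 2.1 and the following properties.*

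*(a) There are $a=\sqrt3+O(\varepsilon)$, $\ell=1+O(\varepsilon)$ and $h\in C^{1,1/2}(\mathbb R)$, with*
$$
h(\ell\tau)=\tfrac{\varepsilon}{\sqrt3}\,W_0(\tau,0)\,(1+O(\varepsilon)),
$$
*such that $(u,v)=(a,0)$ for $|\phi|<h(\zeta)$ and $(u,v)=(-a,0)$ for $|\phi-\pi|<h(\zeta)$.*

*(b) Outside these two lenses, $u$ and $v$ are continuous and $|u|+|v|\le C\varepsilon e^{-\gamma|\zeta|/\ell}$. Moreover, $M\le C\varepsilon$ everywhere.*

*(c) The pair $(u,v)$ has bounded variation, and it belongs to $X^s\times X^s$ exactly when $s<1/2$.*

*(d) Every odd mode is active.*

*(e) The modes $u_p,v_p$ are $C^1$ and solve the mode equations classically, with absolutely convergent convolution sums.*

*Consequently xNLS, and xNLCME for every $\Omega\in(-1,1)$, have one-parameter families of reversible, exponentially localized solutions with all modes active and with finite power and Hamiltonian.*

*Proof.* **Step 1: Bifurcation.** Delete the term $\sqrt3M$ from the second component of $\mathcal L_1$. The remaining operator is triangular, and Lemma 2 shows that it is Fredholm of index zero, since the unknown $k$ has been exchanged for $d$. The deleted term is compact, so $\mathcal L_1$ also has index zero.

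By Lemma 3, the kernel of $\mathcal L_1$ is spanned by
$$
e_0=\big(R_0,\ c_0,\ \tfrac{2\sqrt3}\pi W_0|_{y=0},\ d_0\big).
$$
Let $\mathcal L'=\partial_\ell\mathcal L_\ell|_{\ell=1}$. We claim that $\mathcal L'e_0$ is not in the range of $\mathcal L_1$.

Suppose that $\mathcal L_1\hat e+\mathcal L'e_0=0$, and put
$$
\hat W=\hat R+\hat c\,\Sigma_1+c_0\,\partial_\ell\Sigma_{1/\ell}|_{\ell=1}\in H^2(S).
$$
Then $\hat W$ satisfies the hypotheses of (3.3), and $\Delta\hat W=2\partial_\tau^2W_0=-2\partial_\tau Y_0$. Taking $\varphi=Y_0$ in (3.3) gives
$$
0=\mathcal B(\hat W_\tau,Y_0)=-2\int_S(\partial_\tau Y_0)^2,
$$
which is false. This proves the claim.

Let $\mathcal E'$ be a closed complement of $e_0$ in $\mathcal E$. For $e'\in\mathcal E'$, consider the equation
$$
\varepsilon^{-1}\mathcal F\big(\varepsilon(e_0+e'),\ell,\nu\big)=0.
$$
The left side extends smoothly to $\varepsilon=0$, where it equals $\mathcal L_\ell(e_0+e')$ for every $\nu$. This vanishes at $(e',\ell)=(0,1)$. Its derivative in $(e',\ell)$ there is an isomorphism, by the claim.

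The implicit function theorem and the compactness of $[0,\nu_*]$ give zeros of $\mathcal F$ that depend smoothly on $(\varepsilon,\nu)$, with
$$
e=\varepsilon e_0+O(\varepsilon^2),\qquad \ell=1+O(\varepsilon).\tag{3.5}
$$

**Step 2: The lens.** By (3.5), $W-\varepsilon W_0=O(\varepsilon^2)$ in $C^{1,1/2}$. This difference vanishes on $D$, so
$$
|W(\tau,0)-\varepsilon W_0(\tau,0)|\le C\varepsilon^2(L-|\tau|)^{3/2}\qquad\text{for }|\tau|<L.
$$
Together with (3.4), this gives the formula in (a). In particular $h\ge0$, and Lemma 1 produces the solution.

The bounds in (b) follow from (3.5), since $\cosh(\gamma\tau)\nabla W=O(\varepsilon)$ in $C^{1/2}$. The reflections in Lemma 1 create no jumps, because $v=0$ on $D$ and $u=0$ on $y=\pi/2$.

**Step 3: Regularity.** The functions $\nabla W$, $\nabla^2W$ and $M'$ are $O(\varepsilon)$ in $L^1$. Hence
$$
\iint_{h<\phi<\pi/2}\big(|\nabla u|+|\nabla v|\big)\le C\varepsilon.\tag{3.6}
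$$
The shocks have finite length, so $u$ and $v$ lie in $BV\cap L^\infty$. Every such function $f$ satisfies $\|f(\cdot+z)-f\|_{L^2}^2\le C|z|$, and therefore $u,v\in X^s$ for $s<1/2$. For $|\zeta|<\ell L$ the slice $u(\zeta,\cdot)$ has a jump, so $u\notin X^{1/2}$. This proves (c).

By dominated convergence, $F_p$ and $G_p$ are continuous in $\zeta$. Thus $u_p'=ipF_p$ and $v_p'=ipG_p$ hold classically.

On each slice, $\nabla W$ is the sum of a $C^{3/4}$ function and a function of bounded variation. A shift by $z$ in $\phi$ therefore changes $u$ and $v$ by $O(|z|^{3/4})$ in $L^1(\mathbb T)$. This gives $|u_p|+|v_p|\le C|p|^{-3/4}$. These sequences belong to $l^{3/2}(\mathbb Z)$, so their triple convolutions converge absolutely by Young's inequality. This proves (e).

The power and the Hamiltonian are finite because $u,v\in L^2\cap L^\infty$, and because $u_p'/p$ and $v_p'/p$ are, up to a factor $i$, the Fourier coefficients of $F,G\in L^2$.

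**Step 4: All modes are active.** Suppose that $u_p\equiv v_p\equiv0$ for some odd $p$. Then $G_p\equiv0$. Hence the $p$-th coefficient of
$$
N=u+G=u\big(M+\tfrac13u^2+\nu v^2\big)
$$
also vanishes. By symmetry, this means that $\int_0^{\pi/2}N\cos p\phi\,d\phi=0$ for every $\zeta$.

Inside the lens, $N=\sqrt3+O(\varepsilon)$ is independent of $\phi$. Outside it, $N=O(\varepsilon^2)$ and $|N_\phi|\le C\varepsilon(|u_\phi|+|v_\phi|)$. Also $N=0$ at $\phi=\pi/2$. Integration by parts gives
$$
\big(\sqrt3+O(\varepsilon)\big)\sin ph(\zeta)=\int_h^{\pi/2}N_\phi\sin p\phi\,d\phi .
$$
By (3.6), it follows that $\int|\sin ph|\,d\zeta\le C\varepsilon^2$, with $C$ independent of $p$.

On the other hand, $|h'|\le C\varepsilon$, and $h$ takes every value in $[0,\delta_1\varepsilon]$ for a fixed $\delta_1>0$. Therefore
$$
\int|\sin ph|\,d\zeta\ \ge\ \frac1{C\varepsilon}\int_0^{\delta_1\varepsilon}|\sin ps|\,ds\ \ge\ \delta_2\min(1,|p|\varepsilon)\ \ge\ \delta_2\varepsilon,
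$$
with $\delta_2>0$ independent of $p$. The two bounds are incompatible once $\varepsilon_0$ is small. This proves (d). ∎

### 3.5 The Band Edge Approximation

Take $\nu_*=1$ and fix $\varepsilon\in(0,\varepsilon_0)$. Write $(u^\nu,v^\nu)$ for the solution of Theorem 1.

**Theorem 2.** *Let $U=u^0/\sqrt{2\Gamma}$ be the xNLS soliton. For $0<\mu\le1$, let $(A,B)$ be the xNLCME soliton with $\Omega=\sqrt{1-\mu^2}$. Then*
$$
\|A(\cdot/\mu,\cdot)-\mu U\|_{L^2}+\|B(\cdot/\mu,\cdot)+\mu U\|_{L^2}\le C\mu^2 .
$$

*Proof.* The pair $(e,\ell)$ is Lipschitz in $\nu$. We compare $u^\nu$ and $u^0$ on three subsets of $\{0<\phi<\pi/2\}$.

- In the intersection of the two lenses, they differ by $O(\nu)$.
- The symmetric difference of the lenses has area $O(\nu)$, and both functions are bounded there.
- Outside both lenses, the two sets of coordinates $(\tau,y)$ of a point differ by $O(\nu(1+|\zeta|))$. As functions of $(\tau,y)$, the solutions differ by $O(\nu e^{-\gamma|\tau|})$, and $\cosh(\gamma\tau)u^0\in C^{1/2}$. Hence $|u^\nu-u^0|\le C\sqrt\nu\,e^{-\gamma|\zeta|/4}$.

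Thus $\|u^\nu-u^0\|_{L^2}\le C\sqrt\nu$. The estimate follows from (2.1), because $\sqrt\nu\le\mu$ and $\kappa=\mu/\sqrt{2\Gamma}+O(\mu^3)$. ∎

## 4 Continuous Solitons

The solitons of Theorem 1 have $M=O(\varepsilon)$. We now show that discontinuities are unavoidable whenever $M<1$. No parity assumption is needed.

**Theorem 3.** *Let $|\Omega|<1$, and let $(A,B)$ be a continuous solution of (1.1) that tends to zero uniformly as $|Z|\to\infty$. If*
$$
\Gamma\big(\langle A^2\rangle+\langle B^2\rangle\big)<2(1-\Omega)\quad\text{for all }Z,
$$
*then $A=B=0$. Likewise, a continuous solution of (1.2) that tends to zero uniformly, and has $2\Gamma\langle U^2\rangle<1$ for all $\zeta$, is zero.*

*Proof.* Put $\alpha=\Omega+\Gamma(A^2/3+\langle B^2\rangle)$ and $\beta=\Omega+\Gamma(B^2/3+\langle A^2\rangle)$. Let $w$ be the $\pi$-antiperiodic primitive of $A$ in $\phi$.

The first equation of (1.1) gives $w_Z=\alpha A+B$, so $w\in C^1$. The second becomes
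$$
\partial_Z(w_Z-\alpha w_\phi)+\partial_\phi\big(\beta w_Z+(1-\alpha\beta)w_\phi\big)=0 .
$$
This equation is elliptic wherever $|\alpha+\beta|<2$.

If $w\not\equiv0$, it attains a positive maximum on a compact set. At each point of that set $\nabla w=0$, so $A=B=0$, and the hypothesis gives $|\alpha+\beta|<2$ nearby. The strong maximum principle for $H^1$ solutions of uniformly elliptic equations in divergence form [6, Theorem 8.19] shows that the set is also open. This is impossible. Hence $w=0$, and so $A=B=0$.

For (1.2), let $w$ be the antiperiodic primitive of $u=\sqrt{2\Gamma}\,U$. Then
$$
w_{\zeta\zeta}+\partial_\phi\big[(1-M-u^2/3)\,w_\phi\big]=0,\qquad M=\langle u^2\rangle .
$$
Here $\Delta w$ is the derivative of a bounded function, so $w\in H^1_{\rm loc}$. At a maximum of $w$ we have $u=0$, and the same argument applies. ∎

Theorem 3 covers all solutions in $X^s$ with $s>1$. It follows that (1.2) changes type along every nonzero solution of this kind, which rules out the hypothesis of [12, Theorem 1].

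**Theorem 4.** *Let $s>1$, and let $U\in X^s$ be a nonzero solution of (1.2) with $U(-\zeta,-\phi)=U(\zeta,\phi)$. Then the linearization of (1.2) at $U$, restricted to functions with this symmetry, has no bounded inverse from $X^{s-2}$ to $X^s$.*

*Proof.* Put $u=\sqrt{2\Gamma}\,U$ and $k=1-\langle u^2\rangle-u^2$. The linearization is
$$
\mathcal Jf=f_{\zeta\zeta}+\partial_\phi^2\big[kf-2u\langle uf\rangle\big].
$$
The continuous function $k$ tends to $1$ at infinity. By Theorem 3 it is nonpositive somewhere, so it has a zero.

Given $\delta>0$, choose a nonzero real $\theta\in C_c^\infty$ supported in $\{|k|<\delta\}$. We may take $\theta$ to be $\pi$-periodic in $\phi$ and invariant under $(\zeta,\phi)\mapsto(-\zeta,-\phi)$, since $k$ has these symmetries. For odd $n\to\infty$, let $f_n=n^{-s}\theta\cos n\phi$.

For any real $g\in H^s$, dominated convergence in Fourier variables gives
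$$
n^{-s}\|g\cos n\phi\|_{H^s}\to2^{-1/2}\|g\|_{L^2}.
$$
Applying this to $g=\theta$ and $g=k\theta$, we find $\limsup\|kf_n\|_{H^s}/\|f_n\|_{H^s}\le\delta$.

The other terms are negligible. Indeed, $\|\partial_\zeta^2f_n\|_{H^{s-2}}=O(n^{-2})$, and $\|u\langle uf_n\rangle\|_{H^s}=O(n^{-s})$ because $H^s$ is an algebra. Hence
$$
\limsup_{n\to\infty}\frac{\|\mathcal Jf_n\|_{X^{s-2}}}{\|f_n\|_{X^s}}\le C\delta,
$$
with $C$ independent of $\delta$. Since $\delta$ is arbitrary, $\mathcal J$ is not bounded below. ∎

## 5 Open Problems

Localized solutions of xNLS and xNLCME with all modes active exist in $X^s$ for $s<1/2$. At low intensity, there are none in $X^s$ for $s>1$. The following questions remain.

- Is there a continuous soliton above the threshold of Theorem 3, and do the truncated solitons of [12] converge to one? By Theorem 4, a direct implicit function argument in $X^s$ cannot continue such a solution.
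- Are there solitons of low intensity in $X^s$ for some $s\in[1/2,1]$?
- Does any broad band soliton satisfy an entropy condition, or lift to an exact solution of Maxwell's equations?
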